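\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PIP}{PIP}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\V{\mathsf{V}}
\newcommand\Cone{\mathcal{C}}
\newcommand\m{\mathfrak{m}}

\title{Cusp forms in the homology of piecewise $\SL_n\Z$ groups}
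\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V_n$ be the group of transformations that cut $\R^n$ into finitely many rational cones and rearrange them by elements of $\SL_n\Z$. The group $\V_2$ is Thompson's group $V$, which is acyclic. We prove that $\V_3$ is rationally acyclic, but that $\V_n$ is not rationally acyclic for any $n\geq 32$, and that its largest Betti number grows superexponentially in $n$. The same lower bound holds for Thurston's group of piecewise integral projective homeomorphisms of $S^{n-1}$. The classes are Eisenstein classes of $\GL_n\Z$ built from classical cusp forms. We extend them to $\V_n$ using a resolution of the module of rational cones.
\end{abstract}

\section{Introduction}

Thompson's groups have very little homology. Brown \cite{Brown} proved that the group $V$ is rationally acyclic, and Szymik--Wahl \cite{SW} proved that it is integrally acyclic. Li \cite{Li} extended this to Brin's higher-dimensional groups $nV$ \cite{Brin}, which rearrange dyadic boxes.

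There is a second way to pass to higher dimensions. It goes back to Thurston's description of Thompson's groups by piecewise integral projective maps; see \cite[\S 7]{CFP}. A \emph{cone} in $\R^n$ is a finite intersection of closed rational linear half-spaces that has nonempty interior. A \emph{dissection} of a set is a finite cover by cones with disjoint interiors.

\begin{definition}
For $n\geq 2$, let $\V_n^\pm$ be the group of maps $f\colon\R^n\to\R^n$, up to equality almost everywhere, with the following property. There are a dissection $A_1,\ldots,A_r$ of $\R^n$ and elements $\gamma_i\in\GL_n\Z$ such that $f=\gamma_i$ on $A_i$, and $\gamma_1A_1,\ldots,\gamma_rA_r$ is again a dissection of $\R^n$. Let $\V_n$ be the subgroup where all $\gamma_i$ lie in $\SL_n\Z$.
\end{definition}

The homeomorphisms in $\V_n^\pm$, acting on the sphere of rays, form Thurston's group $\PIP(S^{n-1})$. The Stern--Brocot tree identifies $\V_2$ with $V$. It identifies the homeomorphisms in $\V_2$ with Thompson's group $T$, whose cohomology was computed by Ghys--Sergiescu \cite{GS}. Greenberg \cite{Greenberg} studied an affine relative of these groups in the plane.

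We know of no published calculation of the higher homology of $\V_n$ or $\PIP(S^{n-1})$ for $n\geq 3$. The first question is whether the theorems of Brown and Szymik--Wahl hold in all dimensions, as they do for Brin's groups. Our main theorem shows that they do not.

\begin{maintheorem}[Nonvanishing]\label{thm:A}
Let $n\geq 32$. There is an integer $d_n>0$, with $d_n=\frac38n^2+O(n)$, such that every group $H$ with $\SL_n\Z\subseteq H\subseteq\V_n^\pm$ satisfies
\[\dim\HH_{d_n}(H;\Q)\ \geq\ \max\Big(1,\ \frac{n}{24}-3\Big)^{\lfloor n/2\rfloor}.\]
This applies in particular to $\V_n$, to $\V_n^\pm$ and to $\PIP(S^{n-1})$.
\end{maintheorem}

The integer $d_n$ is given by \eqref{eq:dn} below; for instance, $d_{32}=368$. Brown's theorem does persist for one more dimension.

\begin{maintheorem}[Dimension three]\label{thm:B}
The groups $\V_3$ and $\V_3^\pm$ are rationally acyclic.
\end{maintheorem}

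\begin{remark}
We do not decide the cases $4\leq n\leq 31$, and we do not expect the number $32$ to be optimal. We also do not know whether $\V_3$ is integrally acyclic.
\end{remark}

\paragraph{The cone module.}
From now on, coefficients are complex unless stated otherwise. Write $G=\GL_n\Q$ and $\Gamma=\GL_n\Z$. Let $\Cone_n$ be the span of the indicator functions of cones in $\R^n$, taken up to equality almost everywhere. This $G$-module is an oriented relative of the Steinberg module. It is generated by the \emph{unimodular} cones, which are those spanned by bases of $\Z^n$.

There is an elementary trace map
\[\HH_*(\V_n^\pm;\CC)\longrightarrow\HH_*(\Gamma;\Cone_n).\]
Its target is the homology of a transformation groupoid. Li \cite{Li} showed that the homology of such a groupoid determines the rational homology of its topological full group. Kupers--Lemann--Malkiewich--Miller--Sroka \cite{KLMMS} developed a parallel theory for scissors automorphism groups. These results reduce our question to the study of $\HH_*(\Gamma;\Cone_n)$, and that study is the content of this paper.

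\paragraph{Extending Hecke eigenclasses.}
Since all of $G$ acts on $\Cone_n$, we can use the Hecke algebra $\T=\CC[\Gamma\backslash G/\Gamma]$, which is commutative. Hecke operators on groups generated by cones were used for a different purpose by Kontsevich--Pestun--Tschinkel \cite{KPT}.

A \emph{parabolic subgroup} $P\subseteq G$ is the stabilizer of a flag of subspaces ending in $\Q^n$; we allow $P=G$. A \emph{sign character} of $P$ is a product of characters $g\mapsto\sgn\det(g|_U)$, where $U$ belongs to the flag. For each sign character $\chi$, the algebra $\T$ acts on $\HH^*(P\cap\Gamma;\chi)$; see \S\ref{sec:proofC}. A subscript $\m$ denotes localization at a maximal ideal $\m$ of $\T$. For a finite-dimensional module this is a generalized eigenspace.

\begin{maintheorem}[Extension criterion]\label{thm:C}
Let $\m$ be a maximal ideal of $\T$ and let $d\geq 0$. Assume that
\[\HH^j(P\cap\Gamma;\chi)_\m=0\qquad\text{for all }j>d,\]
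for every parabolic subgroup $P$ and every sign character $\chi$ of $P$. Then every class in $\HH^d(\Gamma;\CC)_\m$ is the restriction of a class in $\HH^d(\V_n^\pm;\CC)$.
\end{maintheorem}

\paragraph{Classes from cusp forms.}
To apply Theorem~\ref{thm:C}, we need a system of Hecke eigenvalues that occurs for $\Gamma$ in a degree at least as high as for any parabolic subgroup. We divide $\{1,\ldots,n\}$ into pairs $\{a<b\}$, with one element left over if $n$ is odd, and attach to each pair a cusp form of weight $b-a+1$. If no pair is a translate of another by $1$, the work of Franke \cite{Franke} determines the degrees in which the resulting system can occur. Each such degree is a count of inversions for some ordering of the pairs. The ordering that contributes to $\Gamma$ itself turns out to have the most inversions.

\paragraph{Outline.}
We prove Theorem~\ref{thm:C} in \S\ref{sec:cones} and deduce Theorem~\ref{thm:A} from it in \S\ref{sec:nonvanishing}. Theorem~\ref{thm:B} is proved in \S\ref{sec:low}, which is independent of \S\ref{sec:nonvanishing}.

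\section{The cone module}\label{sec:cones}

We construct the trace map in \S\ref{sec:trace} and a resolution of $\Cone_n$ in \S\ref{sec:resolution}. These are combined in \S\ref{sec:proofC} to prove Theorem~\ref{thm:C}.

\subsection{The trace map}\label{sec:trace}

The constant functions form a trivial submodule $\CC\subset\Cone_n$.

\begin{lemma}\label{lem:trace}
The map $\HH_*(\Gamma;\CC)\to\HH_*(\Gamma;\Cone_n)$ induced by $\CC\subset\Cone_n$ factors through the map $\HH_*(\Gamma;\CC)\to\HH_*(\V_n^\pm;\CC)$ induced by $\Gamma\subset\V_n^\pm$.
\end{lemma}

\begin{proof}
Regard $K_k=\CC[\Gamma^{k+1}]\otimes\Cone_n$ as the space of functions $\phi\colon\R^n\to\CC[\Gamma^{k+1}]$ that are constant on the cones of some dissection. The diagonal action is $(\gamma\phi)(x)=\gamma\cdot\phi(\gamma^{-1}x)$. With the usual homogeneous differential, the coinvariants $(K_*)_\Gamma$ compute $\HH_*(\Gamma;\Cone_n)$.

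For $f\in\V_n^\pm$ and almost every $x\in\R^n$, let $\delta f(x)\in\Gamma$ be the derivative of $f$ at $f^{-1}(x)$. The chain rule gives
\begin{equation}\label{eq:chain}
\delta(hf)(x)=\delta h(x)\cdot\delta f(h^{-1}x).
\end{equation}
Define $\tau\colon\CC[(\V_n^\pm)^{k+1}]\to K_k$ by
\[\tau(f_0,\ldots,f_k)(x)=(\delta f_0(x),\ldots,\delta f_k(x)).\]
This commutes with omitting an entry, so it is a chain map. Suppose that $h\in\V_n^\pm$ equals $\gamma_i$ on the cone $A_i$ of a dissection of $\R^n$. Evaluating at a point of $\gamma_iA_i$ and using \eqref{eq:chain}, we find that
\[\tau(hf_0,\ldots,hf_k)=\sum_i\gamma_i\big(1_{A_i}\cdot\tau(f_0,\ldots,f_k)\big).\]
In $(K_k)_\Gamma$ the right side equals $\tau(f_0,\ldots,f_k)$. So $\tau$ induces a map $\HH_*(\V_n^\pm;\CC)\to\HH_*(\Gamma;\Cone_n)$. If all the $f_i$ lie in $\Gamma$, then $\tau(f_0,\ldots,f_k)$ is the constant function with value $(f_0,\ldots,f_k)$. This gives the factorization.
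\end{proof}

\subsection{A resolution}\label{sec:resolution}

For a finite-dimensional $\Q$-vector space $U$, define $\Cone(U)$ using cones in $U\otimes\R$. Let $o(U)$ be the orientation line of $U$, on which $\GL(U)$ acts by $\sgn\det$. We set $\Cone(0)=o(0)=\CC$. The next lemma is the conical version of an exact sequence familiar from scissors congruence; compare \cite{Dupont}.

\begin{lemma}\label{lem:resolution}
If $u=\dim U\geq 1$, there is an exact sequence of $\GL(U)$-modules
\[0\to o(U)\to D_u\to D_{u-1}\to\cdots\to D_0\to 0,\qquad
D_j=\bigoplus_{\substack{W\subseteq U\\ \dim W=j}}\Cone(W)\otimes o(W).\]
The first map is the inclusion of the constant functions in $D_u=\Cone(U)\otimes o(U)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a finite set of rational hyperplanes with intersection $0$. It divides the sphere of rays in $U\otimes\R$ into a regular cell complex. Let $D_*^{\mathcal A}$ be the augmented cellular chain complex, graded by the dimension of the linear span of a cell. Its only homology is $o(U)$ in degree $u$, spanned by the sum of the coherently oriented top cells.

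Enlarging $\mathcal A$ gives a subdivision chain map, which preserves this class. An oriented cell with span $W$ determines an element of $\Cone(W)\otimes o(W)$. This gives injections $D_j^{\mathcal A}\to D_j$ that are compatible with subdivision. Every cone in every rational subspace is a union of cells once $\mathcal A$ is large enough, so $D_j=\varinjlim D_j^{\mathcal A}$. Direct limits are exact, and $\GL(U)$ permutes the sets $\mathcal A$. The lemma follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:C}}\label{sec:proofC}

For a $\CC G$-module $M$ with linear dual $M^*$, put
\[\mathcal H^j(M)=\HH^j(\Gamma;M^*)=\HH_j(\Gamma;M)^*.\]
The algebra $\T$ acts on these spaces. A short exact sequence $0\to M'\to M\to M''\to 0$ of $G$-modules gives a long exact sequence of $\T$-modules
\begin{equation}\label{eq:les}
\cdots\to\mathcal H^j(M'')\to\mathcal H^j(M)\to\mathcal H^j(M')\to\mathcal H^{j+1}(M'')\to\cdots;
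\end{equation}
see \cite[\S 1.1]{AS}. The group $\Gamma$ is transitive on rational flags of each type, so Shapiro's lemma gives
\[\mathcal H^j(\Ind_P^G\chi)=\HH^j(P\cap\Gamma;\chi).\]
This defines the action of $\T$ that appears in Theorem~\ref{thm:C}.

Fix $\m$ and $d$ as in the theorem. Call $M$ \emph{bounded} if $\mathcal H^j(M)_\m=0$ for all $j>d$. The hypothesis says that every $\Ind_P^G\chi$ is bounded. Since localization is exact, \eqref{eq:les} shows that bounded modules are closed under extensions and under kernels of surjections. By induction on $s$, the second property implies the following.
\begin{equation}\label{eq:right}
\text{If }0\to M\to M^0\to\cdots\to M^s\to 0\text{ is exact and each }M^i\text{ is bounded, so is }M.
\end{equation}

\begin{lemma}\label{lem:bounded}
Let $P$ be the stabilizer of a flag with smallest member $U$, where $0\subseteq U\subseteq\Q^n$. Let $\chi$ be a sign character of $P$. Then $\Ind_P^G((\Cone(U)/\CC)\otimes\chi)$ and $\Ind_P^G(\Cone(U)\otimes\chi)$ are bounded.
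\end{lemma}

\begin{proof}
The second module is an extension of the first by $\Ind_P^G\chi$, so it is bounded whenever the first is. We use induction on $u=\dim U$. If $u=0$, the first module is zero.

Suppose that $u\geq 1$. Lemma~\ref{lem:resolution} gives an exact sequence of $P$-modules
\[0\to(\Cone(U)/\CC)\otimes\chi\to D_{u-1}\otimes o(U)\otimes\chi\to\cdots\to D_0\otimes o(U)\otimes\chi\to 0.\]
The group $P$ surjects onto $\GL(U)$, so it is transitive on the subspaces of $U$ of dimension $j<u$. Choose one such subspace $W$. Its stabilizer $P'\subseteq P$ is the stabilizer of a flag with smallest member $W$, and
\[D_j\otimes o(U)\otimes\chi\cong\Ind_{P'}^P(\Cone(W)\otimes\chi')\]
for the sign character $\chi'=o(W)\otimes o(U)\otimes\chi$ of $P'$. Now apply the exact functor $\Ind_P^G$ to the sequence. All terms after the first are bounded by the inductive hypothesis, so the first is bounded by \eqref{eq:right}.
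\end{proof}

Taking $U=\Q^n$ and $\chi=1$, we get $\mathcal H^{d+1}(\Cone_n/\CC)_\m=0$. By \eqref{eq:les}, the map
\[\mathcal H^d(\Cone_n)\longrightarrow\mathcal H^d(\CC)=\HH^d(\Gamma;\CC)\]
becomes surjective after localizing at $\m$. Its image is a $\T$-submodule of a finite-dimensional module, so it contains the generalized eigenspace $\HH^d(\Gamma;\CC)_\m$. By the dual of Lemma~\ref{lem:trace}, this map factors through the restriction $\HH^d(\V_n^\pm;\CC)\to\HH^d(\Gamma;\CC)$. This proves Theorem~\ref{thm:C}.

\section{The nonvanishing theorem}\label{sec:nonvanishing}

In \S\ref{sec:automorphic} we state the facts about automorphic cohomology that we need. They are all known, and we include their derivation from the literature to fix the normalizations. Theorem~\ref{thm:A} is proved in \S\ref{sec:proofA}.

\subsection{Background on Eisenstein cohomology}\label{sec:automorphic}

A \emph{datum} of rank $a$ is a multiset $\Pi=\{\pi_1,\ldots,\pi_r\}$ of cuspidal automorphic representations of groups $\GL_{a_i}$ over $\Q$, with $\sum a_i=a$. We require the $\pi_i$ to be unramified at every prime, but they need not be unitary.

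The normalized parabolic induction of $\pi_1\otimes\cdots\otimes\pi_r$ determines a maximal ideal $\m(\Pi)$ of the Hecke algebra of $\GL_a\Z$. At each prime, its Satake parameters are the union of those of the $\pi_i$. Jacquet--Shalika \cite[Theorem 4.4]{JS} proved that
\begin{equation}\label{eq:JS}
\m(\Pi)=\m(\Pi')\quad\Longrightarrow\quad\Pi=\Pi'.
\end{equation}

We write infinitesimal characters of $\GL_a\R$ as multisets of $a$ complex numbers. That of the trivial representation of $\GL_n\R$ is
\[\Lambda=\Big\{\tfrac{n-1}2,\tfrac{n-3}2,\ldots,\tfrac{1-n}2\Big\}.\]
Let $\lambda(\pi_i)$ be the infinitesimal character of $\pi_i$, and let $\lambda(\Pi)$ be the union of the $\lambda(\pi_i)$. Twisting by $|\det|^c$ adds $c$ to every entry. For finite sets $A,B\subset\R$, define
\[\iota(A,B)=\#\{(x,y)\in A\times B: x>y\}.\]

\begin{definition}\label{def:good}
A datum $\Pi$ is \emph{good} if it has the following two properties.
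\begin{itemize}
\item Each $\pi_i$ is either a character $|\cdot|^x$ of $\GL_1$ or a twist $\pi_f\otimes|\det|^x$, with $x\in\R$. Here $\pi_f$ is the unitary representation attached to a cuspidal Hecke eigenform $f$ of some weight $k$ for $\SL_2\Z$. Thus $\lambda(\pi_i)$ is $\{x\}$ or $\{x\pm\frac{k-1}2\}$, and $x$ is its mean.
\item For $i\neq i'$, the representation $\pi_i$ is isomorphic to neither $\pi_{i'}$ nor $\pi_{i'}\otimes|\det|$.
\end{itemize}
Number a good datum so that the means of the $\lambda(\pi_i)$ are nonincreasing, and set
\[\deg\Pi=\#\{i:a_i=2\}+\sum_{i<i'}\iota\big(\lambda(\pi_i),\lambda(\pi_{i'})\big).\]
\end{definition}

We only use $\deg\Pi$ when the sets $\lambda(\pi_i)$ are disjoint. In that case Lemma~\ref{lem:mean} below shows that it does not depend on how ties are broken.

By a \emph{coefficient system} for $\GL_a$ we mean an irreducible algebraic representation, possibly twisted by $\sgn\det$.

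\begin{theorem}[Franke, Franke--Schwermer]\label{thm:franke}
Let $E$ be a coefficient system for $\GL_a$.
\begin{enumerate}
\item[(a)] Every maximal ideal in the support of $\HH^*(\GL_a\Z;E)$ is $\m(\Pi)$ for some datum $\Pi$ such that $\lambda(\Pi)$ is the infinitesimal character of $E^*$.
\item[(b)] If $\Pi$ is good and $\HH^j(\GL_a\Z;E)_{\m(\Pi)}\neq 0$, then $j=\deg\Pi$.
\item[(c)] Suppose that $\Pi$ is good, that $\lambda(\Pi)$ is the infinitesimal character of the trivial representation, and that $a_i=1$ for at most one $i$. Then $\HH^{\deg\Pi}(\GL_a\Z;\CC)_{\m(\Pi)}$ is one-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K_a=\mathrm O(a)\cdot\R_{>0}$. Let $\mathcal A$ be the space of automorphic forms of level one on which $\R_{>0}$ acts as it does on $E^*$, and which have the generalized infinitesimal character of $E^*$. Franke \cite[Theorem 18]{Franke} gives a Hecke-equivariant isomorphism
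\[\HH^*(\GL_a\Z;E)\cong\HH^*(\mathfrak{gl}_a,K_a;\mathcal A\otimes E).\]
The space $\mathcal A$ is the direct sum of subspaces $\mathcal A_\Pi$ indexed by cuspidal supports \cite[Theorem 1.4]{FS}, and $\mathcal A_\Pi$ is a generalized eigenspace for $\m(\Pi)$. This gives (a). By \eqref{eq:JS}, only $\mathcal A_\Pi$ contributes to the localization at $\m(\Pi)$.

By \cite[Theorem 14]{Franke}, the space $\mathcal A_\Pi$ has a finite filtration with the following graded pieces. Consider pairs $(R,\tau)$, where $R$ is a standard parabolic subgroup and $\tau$ is a twist of a representation in the discrete spectrum of its Levi factor. We require $\tau$ to have cuspidal support $\Pi$ and exponent in the closed positive chamber. These pairs form a groupoid whose morphisms are permutations of blocks. The graded pieces are the level one parts of the colimits, over components of this groupoid, of the normalized inductions
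\begin{equation}\label{eq:induced}
\Ind_R\big(\tau\otimes\Sym(\mathfrak a_R^*)\big).
\end{equation}
Here $\mathfrak a_R$ is the Lie algebra of the center of the Levi factor, modulo scalars.

Now let $\Pi$ be good. By M{\oe}glin--Waldspurger \cite{MW}, the cuspidal support of a noncuspidal discrete representation contains both $\pi$ and $\pi\otimes|\det|$ for some $\pi$. So every $\tau$ is cuspidal, and the pairs $(R,\tau)$ are the orderings of $\Pi$ with nonincreasing means. Since the $\pi_i$ are distinct, any two such pairs are joined by exactly one morphism. Hence $\mathcal A_\Pi$ is the level one part of a single representation \eqref{eq:induced}, with $\tau=\pi_1\otimes\cdots\otimes\pi_r$.

The cohomology of this representation is computed by Frobenius reciprocity and Kostant's theorem, as in \cite[III.3.3]{BW} and \cite[\S 7.4]{Franke}. The factor $\Sym(\mathfrak a_R^*)$ has $\mathfrak a_R$-cohomology $\CC$ in degree $0$ and none in other degrees. The result is
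\[\HH^j(\GL_a\Z;E)_{\m(\Pi)}\cong
\bigoplus_{j_1+\cdots+j_r=j-\ell}\ \bigotimes_{i=1}^r
\HH^{j_i}\big(\mathfrak{sl}_{a_i},\mathrm O(a_i);\pi_{i,\infty}\otimes E_i\big).\]
Here $\ell=\sum_{i<i'}\iota(\lambda(\pi_i),\lambda(\pi_{i'}))$, and $\bigotimes E_i$ is the constituent of $\HH^\ell(\mathfrak n_R;E)$ whose infinitesimal character matches that of $\tau$. (The calculation of the length $\ell$ is spelled out in the proof of Lemma~\ref{lem:parabolic}.)

If $\pi_i$ comes from a form of weight $k$, then $E_i$ restricts to $\Sym^{k-2}$ on $\SL_2$. The $i$th factor is then one-dimensional and lies in degree $1$, whichever twist by $\sgn\det$ appears. If $a_i=1$, the factor lies in degree $0$. It is one-dimensional if $-1$ acts trivially on $E_i$, and zero otherwise. This gives (b).

For (c), note that the scalar matrix $-1$ acts trivially on $\HH^\ell(\mathfrak n_R;\CC)$. Cusp forms of level one have even weight, so $-1\in\GL_2$ acts trivially on each $E_i$ with $a_i=2$. It follows that $-1$ also acts trivially on the remaining factor, if there is one.
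\end{proof}

The next lemma records the standard description of the faces of the Borel--Serre boundary; see \cite[\S 4.2]{HR}.

\begin{lemma}\label{lem:parabolic}
Let $P$ be the group of block upper triangular matrices with block sizes $n_1,\ldots,n_t$, and let $\chi$ be a sign character of $P$. Suppose that $\HH^j(P\cap\Gamma;\chi)_\m\neq 0$. Then for $1\leq s\leq t$ there are a datum $\Pi_s$ of rank $n_s$, a coefficient system $E_s$, a real number $c_s$ and an integer $j_s$ such that
\begin{enumerate}
\item[(i)] $\m=\m(\Pi_1\cup\cdots\cup\Pi_t)$, and the sets $\lambda(\Pi_s)$ partition $\Lambda$;
\item[(ii)] $\HH^{j_s}(\GL_{n_s}\Z;E_s)_{\m(\Pi_s\otimes|\det|^{c_s})}\neq 0$ for all $s$;
\item[(iii)] $j=\sum_sj_s+\sum_{s<s'}\iota(\lambda(\Pi_s),\lambda(\Pi_{s'}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\prod\GL_{n_s}$ be the Levi factor, and let $\mathfrak n$ be the Lie algebra of the unipotent radical. Write the square root of the modulus character of $P$ as $\prod_s|\det|^{c_s}$. The Hochschild--Serre spectral sequence has the form
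\[\HH^p\big(L(\Z);\HH^q(\mathfrak n;\CC)\otimes\chi\big)\ \Longrightarrow\ \HH^{p+q}(P\cap\Gamma;\chi).\]
It is $\T$-equivariant, where $\T$ acts on the left through unnormalized parabolic induction. The character $\chi$ is trivial on the unipotent radical and does not affect this.

Let $\rho=(\frac{n-1}2,\ldots,\frac{1-n}2)$, and let $\rho_L$ be the corresponding vector for $L$. The vector $\rho-\rho_L$ equals $c_s$ on the $s$th block. By Kostant's theorem \cite{Kostant}, the space $\HH^q(\mathfrak n;\CC)$ is the sum of the irreducible representations $F_w$ with highest weight $w\rho-\rho$. The sum is over the permutations $w$ of length $q$ such that $w\rho$ is decreasing on each block.

Let $S_s$ be the set of entries of $-w\rho$ in the $s$th block. These sets partition $\Lambda$. The length of $w$ is the number of pairs $i<i'$ with $(w\rho)_i<(w\rho)_{i'}$, so
\[q=\sum_{s<s'}\iota(S_s,S_{s'}).\]
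Write $F_w\otimes\chi=\bigotimes E_s$. The infinitesimal character of $F_w$ is $w\rho-\rho+\rho_L$, so that of $E_s^*$ is $S_s+c_s$.

By the K\"unneth formula, there are $w$ and $j_1,\ldots,j_t$ with $j=q+\sum j_s$ such that $\m$ is obtained by unnormalized induction from systems of eigenvalues in the spaces $\HH^{j_s}(\GL_{n_s}\Z;E_s)$. By Theorem~\ref{thm:franke}(a), the $s$th system comes from a datum with infinitesimal character $S_s+c_s$. Write this datum as $\Pi_s\otimes|\det|^{c_s}$, so that $\lambda(\Pi_s)=S_s$. Unnormalized induction of the twisted data is normalized induction of the $\Pi_s$. All three assertions follow.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}\label{sec:proofA}

The comparison of degrees rests on the following inequality.

\begin{lemma}\label{lem:mean}
Let $A,B\subset\R$ be disjoint sets, each with one or two elements. If the mean of $A$ is at least the mean of $B$, then $\iota(A,B)\geq\iota(B,A)$.
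\end{lemma}

\begin{proof}
For such sets the mean is the average of the maximum and the minimum. So $\max A>\max B$ or $\min A>\min B$. In the first case $\iota(A,B)\geq|B|$, and in the second case $\iota(A,B)\geq|A|$. Both bounds are at least half of $|A|\,|B|=\iota(A,B)+\iota(B,A)$.
\end{proof}

We divide the proof of Theorem~\ref{thm:A} into three steps.

\begin{step}\label{step:extend}
Let $\Pi$ be a good datum with $\lambda(\Pi)=\Lambda$. Then every class in $\HH^{\deg\Pi}(\Gamma;\CC)_{\m(\Pi)}$ extends to $\V_n^\pm$.
\end{step}

We check the hypothesis of Theorem~\ref{thm:C} with $\m=\m(\Pi)$ and $d=\deg\Pi$. The module $\Ind_P^G\chi$ is unchanged when the pair $(P,\chi)$ is conjugated, so we may assume that $P$ is block upper triangular. Suppose that $\HH^j(P\cap\Gamma;\chi)_\m\neq 0$, and take $\Pi_s$ and $j_s$ from Lemma~\ref{lem:parabolic}.

By \eqref{eq:JS} we have $\Pi=\Pi_1\cup\cdots\cup\Pi_t$, so each $\Pi_s$ is good. Twisting by $|\det|^{c_s}$ preserves both goodness and degree. Theorem~\ref{thm:franke}(b) therefore gives $j_s=\deg\Pi_s$.

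Order $\Pi$ by listing $\Pi_1,\ldots,\Pi_t$ in turn, each with nonincreasing means, and call this order $\prec$. Lemma~\ref{lem:parabolic}(iii) becomes
\[j=\#\{i:a_i=2\}+\sum_{\pi\prec\pi'}\iota\big(\lambda(\pi),\lambda(\pi')\big).\]
The number $\deg\Pi$ is given by the same formula for an order in which all the means are nonincreasing. By Lemma~\ref{lem:mean}, each unordered pair $\{\pi,\pi'\}$ contributes at least as much to $\deg\Pi$ as it does to $j$. Hence $j\leq\deg\Pi$, and Theorem~\ref{thm:C} applies.

\begin{step}\label{step:data}
Let $n\geq 32$ and $m=\lfloor n/2\rfloor$. There are at least $\max(1,\frac n{24}-3)^m$ good data $\Pi$ with $\lambda(\Pi)=\Lambda$ and with at most one member of rank $1$, all of the same degree $d_n=\frac38n^2+O(n)$.
\end{step}

Divide $\{1,\ldots,m\}$ into consecutive intervals as follows. If $m$ is even, use intervals of size $2$. If $m$ is odd, use $\lfloor m/3\rfloor$ intervals of size $3$ and at most two intervals of size $1$, placing the latter at different ends. In both cases no two intervals of size $1$ are adjacent.

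Let $\sigma$ be the permutation that reverses each interval. Then
\begin{equation}\label{eq:succ}
\sigma(a+1)\neq\sigma(a)+1\qquad\text{for }1\leq a<m.
\end{equation}
Indeed, $\sigma(a+1)-\sigma(a)$ equals $-1$ if $a$ and $a+1$ lie in the same interval. It equals $|J|+|J'|-1\geq 2$ if they lie in different intervals $J$ and $J'$.

Set $k_a=m+\sigma(a)-a+1$. If $m$ is even, then $m\geq 16$ and $k_a\in\{m,m+2\}$. If $m$ is odd, then $m\geq 17$ and $k_a\in\{m-1,m+1,m+3\}$. So $k_a$ is even and at least $\max(16,m-1)$. For even $k\geq 16$, the space of cusp forms of weight $k$ for $\SL_2\Z$ has dimension at least $\max(1,\frac k{12}-2)$. Hence there are at least $\max(1,\frac n{24}-3)$ normalized cuspidal eigenforms of weight $k_a$.

For each $a$, choose such a form $f_a$. Let $\pi_a$ be the twist of $\pi_{f_a}$ with
\[\lambda(\pi_a)=\{a,\ m+\sigma(a)\}-\tfrac{n+1}2.\]
Let $\Pi$ consist of $\pi_1,\ldots,\pi_m$, together with the character $|\cdot|^{(n-1)/2}$ if $n$ is odd. Then $\lambda(\Pi)=\Lambda$. The members of $\Pi$ have different infinitesimal characters, and by \eqref{eq:succ} none of these is a translate of another by $1$. So $\Pi$ is good. Different choices of the forms $f_a$ give different data.

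It remains to compute the degree. By Lemma~\ref{lem:mean}, each pair of members contributes the larger of its two values of $\iota$. For $a<b$, the pair $\{\pi_a,\pi_b\}$ contributes $3$ if $\sigma(a)<\sigma(b)$ and $2$ otherwise. The character, if present, contributes $2$ with each $\pi_a$. Writing $\operatorname{inv}(\sigma)$ for the number of inversions of $\sigma$, we obtain
\begin{equation}\label{eq:dn}
\deg\Pi=d_n:=m+3\binom m2-\operatorname{inv}(\sigma)+2m(n-2m).
\end{equation}
This does not depend on the forms $f_a$. Since $\operatorname{inv}(\sigma)\leq m$, it is positive and equals $\frac38n^2+O(n)$.

\begin{step}
If $\SL_n\Z\subseteq H\subseteq\V_n^\pm$, then $\dim\HH_{d_n}(H;\Q)$ is at least the number $b$ of data constructed in Step~\ref{step:data}.
\end{step}

By Theorem~\ref{thm:franke}(c), each of these data gives a nonzero subspace $\HH^{d_n}(\Gamma;\CC)_{\m(\Pi)}$. The ideals $\m(\Pi)$ are distinct by \eqref{eq:JS}, so these subspaces are independent. By Step~\ref{step:extend} they lie in the image of $\HH^{d_n}(\V_n^\pm;\CC)$. Restriction from $\Gamma$ to its index two subgroup $\SL_n\Z$ is injective. Therefore the composite
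\[\HH^{d_n}(\V_n^\pm;\CC)\longrightarrow\HH^{d_n}(H;\CC)\longrightarrow\HH^{d_n}(\SL_n\Z;\CC)\]
has rank at least $b$. The middle term is $\operatorname{Hom}_\Q(\HH_{d_n}(H;\Q),\CC)$, so $\dim\HH_{d_n}(H;\Q)\geq b$. This proves Theorem~\ref{thm:A}.

\section{Acyclicity in dimension three}\label{sec:low}
\setcounter{step}{0}

In \S\ref{sec:li} we reduce Theorem~\ref{thm:B} to the vanishing of $\HH_*(\SL_3\Z;\Cone_3)$. We treat the plane in \S\ref{sec:plane} and complete the proof in \S\ref{sec:proofB}.

\subsection{Reduction to the cone module}\label{sec:li}

Let a countable group $\Delta$ act on a Cantor set $\Omega$. The \emph{topological full group} of the action groupoid consists of the locally constant maps $\gamma\colon\Omega\to\Delta$ such that $x\mapsto\gamma(x)x$ is a bijection. Consider the following condition.
\begin{itemize}
\item[$(*)$] For any two nonempty clopen sets $A$ and $B$, one can partition $A$ into finitely many clopen pieces and move these by elements of $\Delta$ to disjoint subsets of $B$.
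\end{itemize}
This implies that the groupoid is minimal and has comparison. The following is then a special case of Li's computation of the rational homology of topological full groups.

\begin{theorem}[Li \cite{Li}]\label{thm:li}
Assume $(*)$. As a graded vector space, the rational homology of the topological full group is the free graded-commutative algebra on $\bigoplus_{j>0}\HH_j(\Delta;C(\Omega,\Q))$. Here $C(\Omega,\Q)$ is the module of locally constant functions.
\end{theorem}

We take $\Omega$ to be the Stone space of the countable Boolean algebra of finite unions of cones in $\R^n$, modulo null sets. Then $C(\Omega,\Q)\otimes\CC=\Cone_n$. The topological full groups for $\Delta=\SL_n\Z$ and $\Delta=\GL_n\Z$ are $\V_n$ and $\V_n^\pm$.

Every cone has a dissection into unimodular cones \cite[\S 2.6]{Fulton}. The cone spanned by a basis $v_1,\ldots,v_n$ is cut into two unimodular cones by inserting the ray through $v_1+v_2$. Finally, $\SL_n\Z$ is transitive on unimodular cones. These three facts show that $\Omega$ is a Cantor set and that $(*)$ holds. So Theorem~\ref{thm:li} applies to $\V_n$ and $\V_n^\pm$.

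\begin{remark}
The proof of Theorem~\ref{thm:A} shows that $\HH_{d_n}(\Delta;\Cone_n)\neq 0$ for $n\geq 32$ and both choices of $\Delta$. Since $d_{32}=368$ is even, Theorem~\ref{thm:li} implies that $\V_{32}$ has nonzero rational homology in infinitely many degrees.
\end{remark}

\subsection{Warmup: cones in the plane}\label{sec:plane}

The proof of the next lemma uses an oriented form of Manin's presentation of modular symbols \cite{Manin}.

\begin{lemma}\label{lem:plane}
We have $\HH_*(\SL_2\Z;\Cone_2)=0$. Consequently, the homology of $\GL_2\Z$ with coefficients in $\Cone_2$ or in $\Cone_2\otimes\det$ vanishes in all degrees.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of unimodular cones in $\R^2$, on which $\SL_2\Z$ acts simply transitively. Write $\langle v,w\rangle$ for the cone spanned by a basis $v,w$. We claim that the sequence
\[0\to\CC[\mathcal U]\xrightarrow{\ \partial\ }\CC[\mathcal U]\to\Cone_2\to 0,\qquad
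\partial\langle v,w\rangle=\langle v,w\rangle-\langle v,v+w\rangle-\langle v+w,w\rangle\]
is exact. Surjectivity was noted above. A cone of largest angle in the support of an element $x\neq 0$ remains in the support of $\partial x$, so $\partial$ is injective.

For exactness in the middle, recall two properties of the Stern--Brocot tree. Repeated subdivision of a unimodular cone eventually produces any given rational ray inside it. Also, every unimodular cone contained in a quadrant arises by repeatedly subdividing that quadrant. So modulo the image of $\partial$, any element of $\CC[\mathcal U]$ is a combination of the cones obtained from the four quadrants by $N$ rounds of subdivision, for some $N$. These cones have disjoint interiors, so they are independent in $\Cone_2$. This proves the claim.

We thus have a free resolution of $\Cone_2$. On coinvariants, $\partial$ induces multiplication by $-1$ on $\CC$, so $\HH_*(\SL_2\Z;\Cone_2)=0$. By Shapiro's lemma, this homology is the direct sum of the two homologies for $\GL_2\Z$.
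\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}\label{sec:proofB}

Let $\Gamma=\GL_3\Z$, and call a $\Gamma$-module \emph{null} if its homology vanishes in all degrees. We have
\[\HH_*(\SL_3\Z;\Cone_3)=\HH_*(\Gamma;\Cone_3)\oplus\HH_*(\Gamma;\Cone_3\otimes o(\Q^3)).\]
By Theorem~\ref{thm:li}, it suffices to show that $\Cone_3$ and $\Cone_3\otimes o(\Q^3)$ are null. We will use three facts.
\begin{enumerate}
\item[(F1)] If a central element of a group acts by $-1$ on a module, then the homology with coefficients in that module vanishes.
\item[(F2)] The group $\Gamma$ is rationally acyclic, and so are the stabilizers in $\Gamma$ of a rational ray and of a rational line.
\item[(F3)] The stabilizer of a rational line or plane has the form $\Z^2\rtimes(\GL_1\Z\times\GL_2\Z)$. Let it act through $\GL_2\Z$ on a direct summand of $\Cone_2$ or of $\Cone_2\otimes\det$. Then its homology with these coefficients vanishes.
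\end{enumerate}
Fact (F1) is standard. For $\Gamma$ itself, (F2) is a theorem of Soul\'e \cite{Soule}. The stabilizer of a ray is $\Z^2\rtimes\GL_2\Z$. In its Hochschild--Serre spectral sequence, the row with coefficients $\HH_1(\Z^2)$ vanishes by (F1). The row with coefficients $\HH_2(\Z^2)=\det$ vanishes because $\SL_2\Z$ is rationally acyclic, and for the same reason the bottom row is concentrated in degree $0$. The stabilizer of a line contains this group with index two, which proves (F2).

For (F3), use the same spectral sequence. The row for $\HH_1(\Z^2)$ vanishes by (F1), applied to $-1\in\GL_1\Z$. The other two rows vanish by Lemma~\ref{lem:plane}.

\begin{step}
The module $\Cone_3\otimes o(\Q^3)$ is null.
\end{step}

This is the module $D_3$ in the exact sequence
\[0\to o(\Q^3)\to D_3\to D_2\to D_1\to\CC\to 0\]
of Lemma~\ref{lem:resolution}. The module $D_1$ is the permutation module on rational rays, and $D_1\to\CC$ is the augmentation. By (F2) and Shapiro's lemma this map is an isomorphism on homology, so its kernel is null. The module $D_2$ is null by (F3), and $o(\Q^3)$ is null by (F1). Hence $D_3$ is null.

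\begin{step}
The module $\Cone_3$ is null.
\end{step}

A superscript $+$ will denote the even functions. By (F1), it suffices to show that $\Cone_3^+$ is null. For a rational line $L$, pulling back embeds $\Cone^+(\Q^3/L)$ in $\Cone_3^+$. We claim that the resulting map
\begin{equation}\label{eq:even}
\bigoplus_L\Cone^+(\Q^3/L)/\CC\longrightarrow\Cone_3^+/\CC
\end{equation}
is an isomorphism.

The indicator function of a unimodular cone is $\frac18(1+s_1)(1+s_2)(1+s_3)$, where the $s_i$ are the signs of three independent rational linear forms. Its even part is $\frac18(1+s_1s_2+s_1s_3+s_2s_3)$. Each $s_is_j$ is pulled back from some $\Q^3/L$, so \eqref{eq:even} is surjective.

For injectivity, suppose that a finite sum $\sum h_L$ is constant, where $h_L\in\Cone^+(\Q^3/L)$. Fix a line $L_0$ and a nonzero vector $v\in L_0$. For $h\in\Cone_3$, define its germ at $v$ by $h^v(y)=\lim_{t\to 0^+}h(v+ty)$. We have $h_{L_0}^v=h_{L_0}$. If $L\neq L_0$, then $v$ has nonzero image in the plane $(\Q^3/L)\otimes\R$, and near this image $h_L$ jumps along at most one line. So $h_L^v=\alpha+\beta s$, where $\alpha,\beta\in\CC$ and $s$ is the sign of a linear form. Taking the even part of the constant function $\sum h_L^v$, we see that $h_{L_0}$ is constant. This proves the claim.

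Now consider the map $\bigoplus_L\Cone^+(\Q^3/L)\to\Cone_3^+$. On the constant functions it restricts to the augmentation $\bigoplus_L\CC\to\CC$, which is an isomorphism on homology by (F2). On the quotients it induces the isomorphism \eqref{eq:even}. By the five lemma, it is an isomorphism on homology. Its source is null by (F3), so $\Cone_3^+$ is null. This proves Theorem~\ref{thm:B}.

\end{document}
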